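\documentclass[11pt]{elsarticle}

\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}

\def\E{{\mathbb E}}
\newcommand{\eop}{\hfill$\Box$}
\newcommand{\psn}{{\rm psn}}

\begin{document}
\begin{frontmatter}
\title{On the path separation number of graphs: short proofs of the general bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\it path separation number} $\psn(G)$ is the least size of a family of paths in a graph $G$ such that, for any two distinct edges $e$ and $f$, some member contains $e$ and avoids $f$. Balogh, Csaba, Martin and Pluh\'ar bounded it from both sides in terms of the numbers of vertices and edges. We give a short proof of their theorem from first principles. It rests on the observation that $2n$ paths suffice for a bipartite graph on $n$ vertices. A circular version of the same construction gives $\psn(G)\le 4n$ for every graph on $n$ vertices, improving the previous bound of $7.75n$. Neither proof uses Lov\'asz's decomposition theorem or P\'osa rotations.
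\end{abstract}

\begin{keyword}
path separation \sep separating systems \sep path covering \sep zigzag paths \sep \MSC[2020]{05C35, 05C38, 05C70}
\end{keyword}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

A separating system is a collection of tests that tells the elements of a finite set apart. The subject began with R\'enyi~\cite{R}. The case in which the elements are the edges of a graph and the tests are paths was taken up by Balogh, Csaba, Martin and Pluh\'ar~\cite{BCMP} and, with a weaker notion of separation, by Falgas-Ravry, Kittipassorn, Kor\'andi, Letzter and Narayanan~\cite{FKKLN}.

All graphs here are finite and simple. A path {\it separates} an edge $e$ {\it from} an edge $f$ if it contains $e$ and avoids $f$. A {\it path separator} of $G$ is a family of paths that covers $E(G)$ and separates every edge from every other edge, and $\psn(G)$ is the least size of such a family. The covering condition is automatic if $G$ has at least two edges. Otherwise it reproduces the conventions of~\cite{BCMP}.

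It was shown in~\cite{BCMP} that $\psn(G)=O(n\log n)$ for graphs on $n$ vertices, and a linear bound was conjectured. Letzter~\cite{Let} obtained $O(n\log^* n)$, and Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS} proved the conjecture with the bound $19n$. The constant was lowered to $10$ by Liu, Xu and Yang~\cite{LXY} and to $7.75$ by Cranston, Noyman and Yu~\cite{CNY}.

In this paper we reprove the general theorem of~\cite{BCMP} (Theorem~\ref{thm:bounds}) by way of a bound for bipartite graphs (Theorem~\ref{thm:bipartite}). We then extend the construction to obtain the constant $4$ for all graphs (Theorem~\ref{thm:linear}). The results of~\cite{BCMP} on particular graph families are not treated.

We write $N(v)$ and $d(v)$ for the neighborhood and the degree of a vertex $v$. For $0<x<1$ we put $H_2(x)=-x\log_2x-(1-x)\log_2(1-x)$.

Fact~\ref{fact:sum} holds because a path of $G_1$ through an edge separates that edge from all edges of $G_2$, and vice versa.

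\begin{fact}\label{fact:sum}
If $G$ is the union of edge-disjoint graphs $G_1$ and $G_2$, then $\psn(G)\le\psn(G_1)+\psn(G_2)$.
\end{fact}

For the well-known Fact~\ref{fact:cut}, assign the vertices to two classes one at a time, putting each vertex in a class that holds at most half of its earlier neighbors.

\begin{fact}\label{fact:cut}
Every graph has a bipartite subgraph containing at least half of its edges.
\end{fact}

The theorem to be proved is the following.

\begin{thm}[Balogh, Csaba, Martin and Pluh\'ar~\cite{BCMP}]\label{thm:bounds}
If $G$ has $n\ge4$ vertices and $m\ge2(n-1)$ edges, then
$$ \frac{m\ln m}{n\ln ({\rm e}n/2)} < \frac{\log_2 m}{H_2\left((n-1)/m\right)} \le \psn(G) \le 4n \lceil \log_2\lceil m/n\rceil\rceil +2n < 5n\log_2n. $$
\end{thm}

The lower bound is the information bound for tests of limited size, which goes back to Katona~\cite{K}. Our proof of it is the argument of~\cite{BCMP}, with the inequality of arithmetic and geometric means in place of the subadditivity of entropy.

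The simplification is in the upper bound. The original proof applies Lov\'asz's theorem on decompositions into paths and cycles~\cite{L} to $G$ and to logarithmically many subgraphs. The short derivation of $O(n\log n)$ in~\cite[Section 7.2]{Let2} also relies on such decompositions. The linear bounds of~\cite{BBDNS,CNY,LXY} use P\'osa's rotation lemma repeatedly, route matchings along longest paths, and add a path cover. We need only the two facts above and Theorem~\ref{thm:bipartite}, whose paths are read directly off a table of the edges. The resulting upper bound is half of the one in Theorem~\ref{thm:bounds}.

\begin{thm}\label{thm:bipartite}
If $G$ is a bipartite graph on $n$ vertices, then $\psn(G)\le 2n$.
\end{thm}

Theorem~\ref{thm:linear} is not needed for Theorem~\ref{thm:bounds}. It shows that the same idea also gives a short, self-contained proof of the conjecture in~\cite{BCMP}.

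\begin{thm}\label{thm:linear}
If $G$ is a graph on $n$ vertices, then $\psn(G)\le 4n$.
\end{thm}

Several ingredients come from earlier work. The picture behind Theorem~\ref{thm:bipartite} is familiar from rc-graphs, or pipe dreams~\cite{BB}. The zigzag paths behind Theorem~\ref{thm:linear} are due to Perles. The rule for extending them and the count of their ends appear in the work of F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete~\cite[Section 2]{FJKMV} on Tur\'an problems. That at most $n$ paths can cover every edge exactly twice was first proved by Li~\cite{Li}. Superimposing random path systems and repairing the remaining pairs is the method used for $K_n$ in~\cite{BCMP}. Finally, the first injection in the proof of Lemma~\ref{lem:tied} is the folklore comparison of the next card of a deck with the last one. The second is similar in spirit to the counting of permutations in the recent proof of the Erd\H{o}s--S\'os conjecture, see~\cite{F,RS}.

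Disjoint copies of $K_4$ need $5n/4$ paths (see~\cite{LXY}), so the best constant in Theorem~\ref{thm:linear} lies between $5/4$ and $4$. The lower bound close to $2n$ stated in~\cite{BCMP} for complete bipartite graphs rests on a miscounted path length (see again~\cite{LXY}), so it does not show that Theorem~\ref{thm:bipartite} is sharp. We end the section with a question that Theorem~\ref{thm:bipartite} answers in the bipartite case.

\begin{problem}[Bonamy, Botler, Dross, Naia and Skokan~\cite{BBDNS}]
Is $\psn(G)\le2n$ for every graph $G$ on $n$ vertices?
\end{problem}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:bounds}}

\noindent\textbf{Lower bound.} Let $P_1,\ldots,P_t$ be a path separator and put $x=(n-1)/m\le1/2$. The $m$ sets $S_f=\{i: f\in E(P_i)\}$, $f\in E(G)$, are distinct. A path has at most $n-1$ edges, so their average size $s$ is at most $tx$. The weights $x^{|S|}(1-x)^{t-|S|}$ of all subsets $S$ of $\{1,\ldots,t\}$ add up to $1$. By the inequality of arithmetic and geometric means, and then by $x\le1-x$,
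$$ 1\ge\sum_{f}x^{|S_f|}(1-x)^{t-|S_f|}\ge m\,x^{s}(1-x)^{t-s}\ge m\,x^{tx}(1-x)^{t-tx}=m\,2^{-tH_2(x)}. $$
Hence $t\ge(\log_2m)/H_2(x)$. Since $-(1-x)\ln(1-x)<x$ and $2/n\le x<n/m$, we also have
$$ H_2(x)\ln2<x\ln({\rm e}/x)<\frac nm\ln({\rm e}n/2), $$
which gives the first inequality of the theorem.

\medskip

\noindent\textbf{Upper bound.} Let $k=\lceil\log_2\lceil m/n\rceil\rceil$, so that $2^{k-1}<m/n\le2^k$. Using Fact~\ref{fact:cut}, remove $k$ bipartite subgraphs in succession, each containing at least half of the edges still present. At most $m/2^k\le n$ edges remain, and we take each of them as a path. By Theorem~\ref{thm:bipartite} and Fact~\ref{fact:sum},
$$ \psn(G)\le 2nk+n<4nk+2n. $$
Finally, $2^k<2m/n<n$ and $n\ge4$ give $4k+2<5\log_2n$.\eop

\subsection{Proof of Theorem~\ref{thm:bipartite}}

Form a table whose rows are the vertices of one class and whose columns are the vertices of the other, and mark the cells that are edges. Send a token into each row from the left and into each column from the top. A token passes straight through unmarked cells. At a marked cell it turns, from rightward to downward or from downward to rightward. It never returns to a row or column that it has left, so the marked cells it visits, if any, are the edges of a path in $G$. This gives at most $n$ paths.

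Tracing the motion backwards to the border, we see that every edge $e$ is visited by two tokens. One arrives from the left and leaves downward, and the other arrives from above and leaves to the right. The first misses every cell directly above or directly to the right of $e$. The second misses every cell directly below or directly to the left of $e$. Both miss every cell strictly northeast or strictly southwest of $e$.

Only the edges strictly northwest or strictly southeast of $e$ remain. Reversing the order of the columns puts them northeast or southwest of $e$. So the paths of the table and those of its mirror image together form a path separator of size at most $2n$.\eop

\subsection{Proof of Theorem~\ref{thm:linear}}

We may assume that $G$ has no isolated vertices. A {\it placement} is a bijection from $V(G)$ to $n$ equally spaced points on a circle. Edges are drawn as chords.

\medskip

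\noindent\textbf{One placement.} A {\it flag} is a triple $(a,b,I)$, where $ab$ is an edge and $I$ is one of the two open arcs with ends $a$ and $b$. Its {\it reverse} is $(b,a,I^*)$, where $I^*$ denotes the other arc. Suppose that $b$ has a neighbor in $I$. Let $c$ be the first such neighbor met on going along $I$ from $a$, and let $J\subset I$ be the open arc with ends $b$ and $c$. We call $(b,c,J)$ the {\it successor} of $(a,b,I)$.

In this situation $a$ is the first neighbor of $b$ met on going along $J^*$ from $c$, so the successor of $(c,b,J^*)$ is $(b,a,I^*)$. Thus reversal exchanges successors and predecessors, and in particular no flag has two predecessors. Since the arcs shrink, the flags are partitioned into {\it chains}, that is, maximal sequences in which each flag is followed by its successor. The reverse of a chain is a chain.

Along a chain, each new vertex is taken from the current arc, which contains no earlier vertex. Hence a chain traces a path in which no two edges cross. It follows that the four flags of an edge lie in four different chains, and that no chain is its own reverse. A {\it zigzag} is a chain together with its reverse, and we treat it as a copy of the path they trace. Then {\it every edge lies on exactly two zigzags}.

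If $(a,b,I)$ is the last flag of a chain, then $I$ contains no neighbor of $b$. Such a flag is determined by $b$ and the direction in which $I$ leaves $b$. So there are at most $2n$ chains, and {\it there are at most $n$ zigzags}.

Call two distinct edges {\it tied} if they lie on the same two zigzags. If two edges are not tied, then the zigzags separate each from the other. Tied edges do not cross, and they have no common vertex either. Indeed, given edges $ab$ and $bc$, choose the flag $(a,b,I)$ with $c\notin I$. Its chain stops at $b$ or continues into $I$, so it avoids $bc$. The edges tied to a given edge are tied to one another, and therefore form a matching.

\medskip

\noindent\textbf{Three placements.} Let $p(e,f)=p(f,e)$ be the probability that the edges $e$ and $f$ are tied in a uniformly random placement, with $p(e,e)=0$. The following lemma is proved in the next subsection.

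\begin{lem}\label{lem:tied}
Let $e$ be an edge of $G$. Then
\begin{itemize}
\item[\rm(a)] $p(e,uv)\le 1/d(u)+1/d(v)$ for every edge $uv$;
\item[\rm(b)] $\sum_{f\in M}p(e,f)\le2$ for every matching $M$.
\end{itemize}
\end{lem}

Apply (b) to the matching of edges tied to $e$ in a given placement, and average over all placements. An edge $f$ belongs to this matching with probability $p(e,f)$, so $\sum_fp(e,f)^2\le2$.

Now take three independent random placements, and let $X$ be the number of unordered pairs of edges that are tied in all three. By (a) and the symmetry of $p$,
\begin{align*}
\E[X]=\frac12\sum_{uv\in E(G)}\sum_f p(uv,f)^3
&\le\frac12\sum_{uv\in E(G)}\left(\frac1{d(u)}+\frac1{d(v)}\right)\sum_fp(uv,f)^2\\
&\le\sum_{uv\in E(G)}\left(\frac1{d(u)}+\frac1{d(v)}\right)=n.
\end{align*}
Fix three placements with $X\le n$ and take all their zigzags, at most $3n$ in total. If an edge $e$ is not yet separated from an edge $f$, then any path of the family through $e$ also contains $f$. Cut one such path in two at a vertex between $e$ and $f$. This adds one path, separates each of $e$ and $f$ from the other, and destroys no separation. After at most $X$ cuts we have a path separator of size at most $4n$.\eop

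\subsection{Proof of Lemma~\ref{lem:tied}}

Write $e=xy$. By rotational symmetry we may fix the position of $x$. Let $I$ be the arc running clockwise from $x$ to $y$. The chain through $(x,y,I)$ traces a directed path, and we let $W$ be the part of that path from $y$ onward. Let $s(u,v)$ be the probability that $W$ steps from $u$ to $v$, and let $q(u)$ be the probability that $W$ ends at $u$.

Only edges $uv$ disjoint from $e$ need to be considered. If such an edge is tied to $e$, then $u$ and $v$ both lie in $I$ or both lie in $I^*$. Reflection in the diameter through $x$ shows that the two cases are equally likely. In the first case $uv$ is an edge of $W$, since the earlier vertices of the chain lie outside $I$. Therefore
\begin{equation}\label{eq:steps}
p(e,uv)\le2s(u,v)+2s(v,u).
\end{equation}

Think of the vertices other than $x$ as cards lying face down on the circle. Turn them over one by one, counterclockwise from $x$, until $y$ appears. The cards still face down are those in $I$. In general, when the current flag is $(a,b,J)$ and the face-down cards are those in $J$, turn them over starting from the end $a$, until a neighbor of $b$ appears or the cards run out. If a neighbor appears, then the face-down cards are those in the arc of the successor, and we continue with that flag.

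Each position is chosen using only the cards already seen. So the order $\sigma$ in which the cards appear is a uniformly random ordering of $V(G)\setminus\{x\}$. Moreover, $W$ is obtained from $\sigma$ by a greedy rule: {\it start at $y$, and repeatedly step to the first later entry that is adjacent to the current vertex.}

Fix an edge $uv$ disjoint from $e$. If $W$ steps from $u$ to $v$, then
$$ \sigma=C\,D\,A\,v\,B, $$
where the block $D$ begins with $y$ and ends with $u$, and the block $A$ contains no neighbor of $u$. The blocks $A$, $B$ and $C$ may be empty. Define
$$ \sigma'=C\,D\,B\,v\,A \qquad\mbox{and}\qquad \sigma''=C\,v\,B\,D\,A. $$
In each of these orderings the positions of $y$, $u$ and $v$ determine the blocks, so both $\sigma\mapsto\sigma'$ and $\sigma\mapsto\sigma''$ are injective.

In $\sigma'$ the vertex $y$ precedes $u$, and $v$ is the last element of $S=(N(u)\cup\{u,y\})\setminus\{x\}$. A random ordering has these two properties with probability $1/(2|S|)$, and $|S|\ge d(u)$. Hence $s(u,v)\le1/(2d(u))$. The same holds with $u$ and $v$ exchanged, so (a) follows from (\ref{eq:steps}).

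In $\sigma''$ the greedy rule runs through $D$ as before and reaches $u$. It stops there, because only $A$ remains. Hence $s(u,v)\le q(u)$, and likewise $s(v,u)\le q(v)$. For a matching $M$, inequality (\ref{eq:steps}) now gives
$$ \sum_{uv\in M}p(e,uv)\le2\sum_{uv\in M}\bigl(q(u)+q(v)\bigr)\le2\sum_{u\in V(G)}q(u)=2, $$
which is (b).\eop

\end{document}
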